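# Distances and gossip in Kleinberg's navigable small world

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kleinberg's small world network, a lattice is supplemented by random links whose probabilities decay as a power of distance, and the network is navigable when the exponent equals the dimension. At this exponent, shortest path lengths have been known only up to constant factors. We determine their asymptotic distribution, with no rescaling, for every pair of points at polynomial separation on the torus. We also prove a law of large numbers for the region reached within a given time, and find the two leading terms of the time to complete coverage. These results hold for Kleinberg's directed network, for its undirected version and for the corresponding gossip process. For the two networks, we also find the two leading terms of the diameter. Unlike their counterparts for uniformly placed links, the limit laws depend on the position of the target, through the density of an infinitely divisible distribution.

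## 1. Introduction

Kleinberg [14] proposed a version of the Watts & Strogatz [17] small world in which geography influences the long range links. Each site of a $d$-dimensional lattice of side $n$ is given a fixed number of links, a site at distance $r$ being chosen with probability proportional to $r^{-\alpha}$. He showed that $\alpha=d$ is the only exponent at which short paths can be found using local information alone. At this exponent, the lengths of the links are spread evenly over all scales. Martel & Nguyen [16] proved that the diameter is then of order $\log n$. To our knowledge, nothing sharper has been proved, either for the diameter or for the distance between typical points. The local limit of the network is described by Alimohammadi, Işık & Saberi [2], and random walk on an undirected version is studied by Dyer *et al.* [11] and Baran *et al.* [3].

Much more is known when the links are placed uniformly. Barbour & Reinert [5] approximated the distribution of typical distances in terms of the limits of two branching processes; see also Komjáthy & Vadon [15]. For the gossip process of Aldous [1], Chatterjee & Durrett [9] showed that the informed fraction follows a deterministic curve after a random delay, and Barbour & Reinert [6] proved this for gossip and small world processes in all dimensions. For first passage percolation with $\alpha<d$, van der Hofstad & Lodewijks [12] and Dey & Kim [10] again find mean field behaviour. The latter require the link distribution to have a uniform spectral gap, which fails at $\alpha=d$. For $d<\alpha<2d$, distances are of larger order than $\log n$ (Biskup [8]). Long range percolation at $\alpha=d$, treated by Wu [18], is a different model, in which the degrees are of order $\log n$.

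Here, we treat the navigable exponent. Let $\mathbb T=(\mathbb Z/n\mathbb Z)^d$, $d\ge1$, and let $|z|$ be the lattice distance from $0$ to $z$. Write $N:=n^d$, $L:=\log N$, $V_d:=2^d/d!$ and
$$p(z):=H^{-1}|z|^{-d}\quad(z\ne0),\qquad H:=\sum_{z\ne0}|z|^{-d}=V_dL+O(1).$$
Neighbouring sites are joined by edges of length 1, and *links* are added in one of three ways.

* **(K) Kleinberg's network.** Each site sends out $q\ge1$ directed links of length 1, whose displacements are independent with distribution $p$. We put $\rho:=q$.
* **(U) The undirected network** of [3, 11]. Each pair $\{u,v\}$ is independently joined by a link of length 1 with probability $\rho p(u-v)$, where $\rho>0$.
* **(G) The gossip process.** An informed site $v$ contacts $u$ at rate $\rho p(u-v)$. Thus there are directed links from $v$ to $u$, whose lengths form a Poisson process of this rate on $(0,\infty)$.

Let $D(x,y)$ be the length of the shortest path from $x$ to $y$. In (K) and (U), we set $\nu:=\rho\delta_1$, and times $t$ are integers. In (G), we set $\nu(dw):=\rho\,dw$, and $t$ is real. The growth rate $\lambda>0$ of the local branching approximation is determined by
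$$S\int e^{-\lambda w}\,\nu(dw)=1,\qquad S:=\sum_{z\in\mathbb Z^d}e^{-\lambda|z|}=\coth^d(\lambda/2).\tag{1.1}$$

The main result is Theorem 3.6. It shows that, if $y/n\to\xi\ne0$, then
$$\mathbb P[D(0,y)>t]=\mathbb E\exp\{-c_*f(\xi)N^{-1}e^{\lambda t}WW'\}+o(1),\tag{1.2}$$
uniformly in $t$. Here $W$ and $W'$ are independent branching process limits, and $c_*$ is an explicit constant. The function $f$ is the density of the sum of the points of a Poisson process on the unit torus, with intensity proportional to $|x|^{-d}$. It is not constant, so that position matters in the limit. Theorem 3.7 gives the accompanying pathwise law of large numbers, in space as well as in time.

Theorem 3.8 gives the limit law when $|y|=n^{u+o(1)}=o(n)$, for any $0<u\le1$. The distance is then within $O(1)$ of $d\log|y|/\lambda_y$, where $\lambda_y$ solves (1.1) with $\nu$ multiplied by $\log|y|/\log n$. Theorem 3.10 concerns the largest distances. For instance, in Kleinberg's basic example $d=2$, $q=1$, the number $e^\lambda=3.38\ldots$ is the real root of $x^3=3x^2+x+1$. Typical distances are $2\lambda^{-1}\log n+O(1)$, and the diameter is
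$$2\lambda^{-1}\log n+(1+o(1))\sqrt{\log n}.$$

The use of branching processes at both ends of a path is taken from [5], and the derivation of a law of large numbers from two targets is taken from [6]. Poisson approximation for connecting paths is also well established [5, 7]. Three features of the exponent $d$ need new arguments. A shortest path contains only $O(1)$ links of macroscopic length, so that its position never mixes. It also meets $O(1)$ links of bounded length, and these alter the constant in (1.2). Finally, small regions fill up long before the torus does, so that the whole process cannot be coupled to a branching process for long.

We deal with the first by an exact size-biasing identity, and with the second by counting only locally optimal paths. For the third, we bound the probability that a typical path has any competitor at all. This reduces to the study of a single detour, and requires no second moment of the number of paths.

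Section 2 contains the branching estimates. The limit law and the law of large numbers are proved in Sections 3.1–3.3. Shorter separations are treated in Section 3.4, and coverage and diameter in Section 3.5.

## 2. The branching phase

In (U), breadth first search from $0$ inspects each pair of sites at most once. The law of $(D(0,y))_{y\in\mathbb T}$ is therefore unchanged if the two directions of each link are made independent, and we use this directed version until Section 3.5. A link then has a *tail* $v$, a *head* $u$ and a length $w$, and the collections of links having different tails are independent.

For later use, we allow two extensions up to Theorem 3.6.

* The intensity $\rho$ may depend on $n$, provided that it converges to a positive limit. In (K), each site then has $q$ slots, each of which independently holds a link with probability $\rho/q$.
* The distribution $p$ may be truncated. We take $p(z)=H^{-1}|z|^{-d}$ on a set $\Delta$, where either $\Delta=\mathbb T\setminus\{0\}$ and $\ell:=n$, or $\Delta=\{0<|z|\le\ell\}$ with $\ell\to\infty$ and $\ell=o(n)$. In both cases $N:=\ell^d$, $L:=\log N$ and $H=V_dL+O(1)$. We write $\Delta_\infty$ for $\mathbb R^d/\mathbb Z^d$ in the first case, and for the unit $|\cdot|$-ball of $\mathbb R^d$ in the second.

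The constants and limit distributions defined below depend continuously on $\rho$. They can be replaced by their limits in our conclusions, except in the factor $e^{\lambda t}$. We write $c,C$ for positive constants, and put
$$R:=(\log L)^2 .$$
If $\zeta$ has distribution $p$, then, for $r\ge1$ and $A\subset\mathbb T$,
$$\begin{gathered}\mathbb P[|\zeta|\le r]\le\frac{d\log r+C}{L},\qquad \mathbb E\{|\zeta|;|\zeta|\le r\}\le\frac{Cr}L,\\ p(A)\le\frac{C\log(2+|A|)}L,\qquad \mathbb P[|\zeta|>\ell/L]\le\frac{C\log L}L.\end{gathered}\tag{2.1}$$

In the *forward* branching process, an individual has, independently for each $z\in\mathbb Z^d$, children at the ages $|z|+w$. In (K), there are $\mathrm{Bi}(q,\rho/q)$ of them, each with $w=1$; otherwise, the values of $w$ form a Poisson process with intensity $\nu$. The *backward* process uses the Poisson rule in all three models.

By (1.1), the sum of $e^{-\lambda\sigma}$ over the birth times $\sigma$ in generation $k$ is a martingale with mean 1. Its first term has finite variance, and the corresponding sum of $e^{-2\lambda\sigma}$ has mean $\eta^k$ for some $\eta<1$. Hence it is bounded in $L^2$. Denote the limits in the two processes by $W$ and $W'$, taken to be independent, and set
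$$\phi(x):=\mathbb Ee^{-xW'}.$$
Each limit has mean 1. Since every individual has infinitely many children, the probability that a limit vanishes is 0 or 1, and so both are a.s. positive.

If all births at ages exceeding $k$ are suppressed, the mean of the sum in generation $k$ is reduced by at most $Cke^{-ck}$. These truncated sums therefore also converge to $W$ and $W'$ in $L^1$, and their largest terms tend to zero in probability.

### 2.1. Displacement along a line of descent

Let $\zeta_1,\zeta_2,\ldots$ be independent with distribution $p$, and put $Y_m:=\sum_{i\le m}\zeta_i$ and $Q_m:=\sum_{i\le m}|\zeta_i|^d$. Given $y\ne0$, put $\Xi:=|y|^d/Q_m$. For a function $\Phi$ of $\zeta_1,\ldots,\zeta_m$, let $\Phi^{(i)}$ be its value when $\zeta_i$ is replaced by $y-\sum_{j\ne i}\zeta_j$, and let $\Phi^{(i)}:=0$ if this vector is not in $\Delta$.

**Lemma 2.1.** *For $m\ge1$, $y\ne0$ and $\Phi\ge0$:*

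1. $\mathbb E\{\Phi;Y_m=y\}=(H|y|^d)^{-1}\sum_{i=1}^m\mathbb E\{\Xi^{(i)}\Phi^{(i)}\}$, *and* $\mathbb E\{(\Xi^{(i)})^2\}\le C(1+m/L)^{3d}$;
2. $\mathbb P[Y_m=y]\le C(1+m/L)^{2d+1}|y|^{-d}$;
3. $\max_x\mathbb P[Y_m=x]$ *is non-increasing in $m$, and is at most* $(Cm/L)^m$.

*Proof.* For the identity, insert $1=\sum_i|\zeta_i|^d/Q_m$, and use $p(z)|z|^d=1/H$ on $\Delta$ to sum out $\zeta_i$ in the $i$-th term.

Suppose that $\Xi^{(i)}>\delta^{-d}$, with $\delta\le1/2$. Then the $\zeta_j$, $j\ne i$, all have norm at most $\delta|y|$, and their sum has norm at least $|y|/2$. Hence
$$\sum_{j\ne i}\frac{|\zeta_j|}{\delta|y|}\,1[|\zeta_j|\le\delta|y|]\ \ge\ \frac1{2\delta}.$$
The summands are independent, lie in $[0,1]$ and have mean at most $C/L$, by (2.1). The moment of order $3d$ thus gives $\mathbb P[\Xi^{(i)}>x]\le C(1+m/L)^{3d}x^{-3}$. This proves Part 1, and Part 2 follows by taking $\Phi=1$.

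In Part 3, the monotonicity and the case $m=1$ are clear. For $m\ge2$, the same identity gives $\mathbb P[Y_m=x]\le(m/H)\,\mathbb E\{1/Q_{m-1}\}$ for every $x$. Now use $Q_{m-1}\ge\prod_{j<m}|\zeta_j|^{d/(m-1)}$ and $\mathbb E|\zeta|^{-d/(m-1)}\le Cm/L$. ∎

Define $\mu:=1+d/\sinh\lambda$ in (K) and (U), and $\mu:=\lambda^{-1}+d/\sinh\lambda$ in (G), and put
$$\theta:=1/(\lambda\mu V_d).$$
Take a Poisson process on $\Delta_\infty$ with intensity $\theta|x|^{-d}\,dx$. The sum $Y$ of its points converges absolutely. Let $Q$ be the sum of $|x|^d$ over its points, and define
$$f(\xi):=\theta\,\mathbb E\left\{\frac{1[\xi-Y\in\Delta_\infty]}{|\xi-Y|^d+Q}\right\},\qquad\xi\ne0.\tag{2.2}$$
The identity used above, now with Mecke's formula, shows that $f$ is the density of $Y$. The same tail bound shows that the integrand is uniformly integrable, locally in $\xi\ne0$. So $f$ is finite and continuous there, and it is positive because $Y$ has full support. On the torus, $f$ is not constant, since its Fourier coefficients $\exp\{-\theta\int(1-\cos2\pi j\cdot x)|x|^{-d}dx\}$ are all positive.

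**Lemma 2.2.** *Suppose that $m/H\to\theta$ and $y/\ell\to\xi\ne0$. Let $F_1,\ldots,F_m$ be subsets of $\{|z|\le L\}$ such that $\sum_ip(F_i)\to\beta<\infty$. Then*
$$N\,\mathbb P[Y_m=y,\ \zeta_i\notin F_i\text{ for all }i]\to e^{-\beta}f(\xi).$$

*Proof.* Apply Lemma 2.1(1), and consider the $i$-th term. By (2.1), the vector replacing $\zeta_i$ lies in $F_i$ with probability $O(L^{-1}\log L)$. The other $\zeta_j$ avoid their sets with probability $e^{-\beta}+o(1)$. Conditional on this, they are still independent, and those $\zeta_j/\ell$ of norm exceeding $\delta$ converge to the corresponding points of the Poisson process. The norms of the remainder have expected sum at most $C\delta$. Thus $(\sum_{j\ne i}\zeta_j/\ell,\ \sum_{j\ne i}|\zeta_j|^d/N)$ converges in distribution to $(Y,Q)$, uniformly in $i$. The second moment bound for $\Xi^{(i)}$ completes the proof. ∎

### 2.2. Growth bounds for routes

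A *route* $\pi$ from $x$ to $x'$ is a sequence of $m\ge0$ distinct links $e_i=(v_i,u_i,w_i)$. Put $u_0:=x$ and $v_{m+1}:=x'$. The route has *lattice moves* $z_i:=v_i-u_{i-1}$, *jumps* $\zeta_i:=u_i-v_i$ and length
$$|\pi|:=\sum_{i=1}^{m+1}|z_i|+\sum_{i=1}^mw_i .$$
Then $D(x,x')$ is the least length of a route. All routes considered have length $O(L)$, so that their lattice moves can be regarded as elements of $\mathbb Z^d$.

Let $M$ be the measure on routes that uses counting measure for each $z_i$, $\nu$ for each $w_i$ and $p$ for each $\zeta_i$. It is invariant under reversal. The expected number of routes of any given kind is at most their $M$-measure, with equality for routes whose tails are distinct. Write $M(s,y)$ for the measure of the routes from $0$ to $y$ of length at most $s$.

We use the usual exponential tilting. Take all the $z_i$, $w_i$ and $\zeta_i$ to be independent, with distributions $S^{-1}e^{-\lambda|z|}$, $Se^{-\lambda w}\nu(dw)$ and $p$ respectively. Then $s_m:=|z_1|+\sum_{i\le m}(w_i+|z_{i+1}|)$ is a delayed renewal process, whose increments have mean $\mu$ and exponential tails. For routes from $0$ to $y$ of length at most $s$,
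$$\int\Phi\,dM=S\sum_{m\ge0}\mathbb E\Big\{e^{\lambda s_m}\Phi;\ s_m\le s,\ Y_m=y-\sum_{i\le m+1}z_i\Big\}.\tag{2.3}$$

Put $\mathcal N_s:=\sum_me^{\lambda(s_m-s)}(1+m/L)^{2d+1}1[s_m\le s]$. The number of renewals in a unit interval has bounded moments of every order. So does $L^{-1}$ times the number up to time $s=O(L)$, and hence $\mathbb E\mathcal N_s^2\le C$. Suppose that $|y|>2s$, and that $0\le\Phi\le\Phi^*$, where $\Phi^*$ is a function of $(z_i,w_i)_{i\ge1}$ alone. Lemma 2.1(2) then gives
$$\int\Phi\,dM\le Ce^{\lambda s}|y|^{-d}\,\mathbb E\{\mathcal N_s\Phi^*\}\le Ce^{\lambda s}|y|^{-d}\,\{\mathbb E(\Phi^*)^2\}^{1/2}.\tag{2.4}$$

**Lemma 2.3.**

1. *If $s=O(L)$ and $|y|>2s$, then $M(s,y)\le Ce^{\lambda s}|y|^{-d}$.*
2. *Let $\lambda s\le L+C$ and $|y|\ge c\ell$, and let $u$ be at distance at least $r\ge L^2$ from both $0$ and $y$. The routes from $0$ to $y$ of length at most $s$ having a head at $u$ have measure at most $CLr^{-d}$.*
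3. *Among the routes of length at most $R$ between two given sites, those with two or more links have measure at most $R^CL^{-2}$. Those with one link have measure at most $R^CL^{-1}$, and at most $R^CL^{-2}$ if the sites are more than $L$ apart.*

*Proof.* Part 1 is a case of (2.4). In Part 2, the measure is at most
$$\sum_{0\le j\le s}M(j+1,u)\,M(s-j,y-u)\le CLN|u|^{-d}|y-u|^{-d},$$
and one of $|u|$ and $|y-u|$ is at least $c\ell/2$.

In Part 3, Lemma 2.1(3) bounds the measure of the routes with $m\ge1$ links by $(CR^{d+1})^{m+1}(Cm/L)^m$. We use this for $m\le R^2$. By (2.3), larger $m$ contribute at most $Se^{\lambda R}\sum_{m>R^2}\mathbb P[s_m\le R]\le e^{-cR^2}$. Finally, a single link between sites more than $L$ apart has a jump of norm at least $L/2$, where $p\le CL^{-2}$. ∎

## 3. The deterministic phase

### 3.1. Outline

Take one target $y_1$, or two targets $y_1,y_2$, with $y_j/\ell\to\xi_j$, the limits being distinct and non-zero. Put $\varepsilon:=\frac12\min_j|\xi_j|$, and let $t$ be such that $\lambda t-L$ is bounded.

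We expose $k$ generations forward from $0$ and backward from each target, and count the routes that join these trees quickly enough. A shortest route may have variants that differ from it by one short link, so we count only routes that cannot be improved in this way. We compute the mean of the count in Lemma 3.3. In Lemma 3.4, we show that a counted route is unlikely to come close to another. The count is therefore conditionally almost Poisson.

Throughout, $n\to\infty$ first, and then $k\to\infty$. The $o(1)$ terms may depend on $k$ and on the size of the trees, but the constants $C$ do not.

### 3.2. Constructions

The forward tree is rooted at $0$. The children of a site $x$ are the heads of the links $(v,u,w)$ with $|v-x|+w\le k$, this quantity being the parent's age at the birth. The backward tree from $y_j$ is defined in the same way, with heads and tails exchanged. All the trees are grown to generation $k$. Let $\mathcal F_0$ denote the information so obtained from the forward tree, and $\mathcal F$ that from all the trees.

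By (2.1), with probability tending to 1, all the links found have jumps of norm at most $\ell/L$, and the sites of the trees are at least $e^{\sqrt L}$ apart from one another. Sums of independent rare indicators are asymptotically Poisson. So the trees, with their birth times, converge in total variation to independent copies of the truncated branching processes, and the same is true of the backward trees conditionally on $\mathcal F_0$. When conditioning on $\mathcal F$, we assume that the trees have the two properties just stated, and are of bounded size.

Call the sites $x$ in generation $k$ of the forward tree *sources*, and those $x'$ in generation $k$ of the backward trees *sinks*. Denote their birth times by $a(x)$ and $b(x')$. Define
$$W_k:=\sum_xe^{-\lambda a(x)},\qquad W'_k:=\sum_{x'}e^{-\lambda b(x')},\qquad\delta_k:=\max_xe^{-\lambda a(x)}+\max_{x'}e^{-\lambda b(x')},$$
and let $W'_{k,j}$ be the part of $W'_k$ coming from the tree of $y_j$.

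Links not in the trees are *fresh*, and $\omega$ denotes their configuration. Given $\mathcal F$, the collections of fresh links with different tails are still independent. In (U) and (G), the conditioning merely removes some possible links. In (K), each unexposed slot is conditioned not to point into a certain bounded set $A$, and this multiplies the probability of a fresh link from $v$ by at most $\{1-p(A-v)\}^{-1}$. By (2.1), the product of these factors along a route of length $O(L)$ is $1+O(|A|L^{-1}\log L)$.

Hence the conditional expected number of fresh routes of any kind is at most $1+o(1)$ times their $M$-measure. There is asymptotic equality for routes whose tails are distinct and are not sinks, and whose links have no end within distance $k$ of a tree site of generation less than $k$. Given that such a route $\pi$ is present, the fresh links are distributed as $\omega^\pi$. This configuration is obtained by adding the links of $\pi$ to $\omega$; in (K), each of them overwrites a randomly chosen slot at its tail. Every link of $\omega^\pi$ outside $\pi$ belongs to $\omega$.

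A route is *taut* if it satisfies the following two conditions.

* **(T1)** Each of its links is useful: $|z_i+\zeta_i+z_{i+1}|>|z_i|+w_i+|z_{i+1}|$ for $1\le i\le m$.
* **(T2)** No link shortens a lattice move: there is no link $(v,u,w)$ with $|v-u_{i-1}|+w+|v_i-u|<|z_i|$, for any $1\le i\le m+1$.

A shortest route with as few links as possible is taut. The costs of the two conditions are measured by
$$\begin{aligned}\gamma_1(z,w,z')&:=\sum_{\zeta\ne0}|\zeta|^{-d}\,1\big[|z+\zeta+z'|\le|z|+w+|z'|\big],\\ \gamma_2(z)&:=\int\nu(dw)\sum_{z'}\sum_{\zeta\ne0}|\zeta|^{-d}\,1\big[|z'|+w+|z-z'-\zeta|<|z|\big],\end{aligned}$$
where the sums are over $\mathbb Z^d$. Both functions grow at most polynomially. Let $\bar\gamma_1$ and $\bar\gamma_2$ be their means under the tilted distributions of Section 2.2, and define
$$c_*:=\chi S\mu^{-1}e^{-\theta(\bar\gamma_1+\bar\gamma_2)},\tag{3.1}$$
where $\chi:=(1-e^{-\lambda})^{-1}$ in (K) and (U), and $\chi:=\lambda^{-1}$ in (G).

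A *candidate* is a route $\pi$ from a source $x$ to a sink $x'$ such that
$$T(\pi):=a(x)+|\pi|+b(x')\le t.$$
By Lemma 2.3(1),
$$M(\text{candidates from }x\text{ to }x')\le Ce^{-\lambda\{a(x)+b(x')\}}.\tag{3.2}$$

Given a candidate $\pi$, let $a(u_i)$ be $a(x)$ plus the length of $\pi$ up to $u_i$, and let $b(v_j)$ be $b(x')$ plus the length of $\pi$ after $v_j$. A *departure point* is any source or any head of $\pi$, and an *arrival point* is any sink or any tail of $\pi$. A departure point $P$ and an arrival point $P'$ have *budget*
$$s=s(P,P'):=t-a(P)-b(P').$$
We call $(P,P')$ a *pair* if $s\ge0$ and it does not consist of a source and a sink. A pair is *inner* if it is of the form $(u_i,v_j)$, where $u_0=x$ and $v_{m+1}=x'$ are allowed.

The candidate is *regular* if it has the following properties.

* **(R1)** $t-T(\pi)\le R/4$. Every stretch of $\pi$ made up of $j\ge0$ consecutive links and the $j+1$ adjacent lattice moves has length between $\mu j/2-R/10$ and $2\mu j+R/10$. The quantities $m/H$, $H^{-1}\sum_i\gamma_1(z_i,w_i,z_{i+1})$ and $H^{-1}\sum_i\gamma_2(z_i)$ are within $L^{-1/4}$ of $\theta$, $\theta\bar\gamma_1$ and $\theta\bar\gamma_2$ respectively.
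* **(R2)** $|u_j-v_i|>5R$ whenever $1\le i<j\le m$. There are at most $L^{1/3}$ choices of $1\le i\le j\le m$ with $|u_j-v_i|\le2L$.
* **(R3)** Every pair with $s\le t-R$, other than inner pairs with $s<R$, satisfies $|P'-P|^d\ge e^{\lambda(s+R/4)}$.
* **(R4)** Every pair with $s>t-R$ satisfies $|P'-P|\ge\varepsilon\ell$.
* **(R5)** None of $u_0,\ldots,u_m$ is within distance $e^R$ of a tree site other than $x$ and $x'$.

Let $X$ be the number of regular taut candidates in $\omega$.

**Lemma 3.1.** *The candidates that are not regular have $M$-measure $o(1)$.*

*Proof.* Fix $x$ and $x'$. Those with $T(\pi)<t-R/4$ have measure at most $Ce^{-\lambda R/4}$, by Lemma 2.3(1). For the rest of (R1), we use (2.4). If $C_0$ is large, then $s_{\lceil C_0L\rceil}>t$ with probability tending to 1. Among the first $\lceil C_0L\rceil$ steps, the bounds on stretches fail with probability at most $CL^2e^{-cR}$, by the exponential Chebyshev inequality. The partial sums of the lengths, of $\gamma_1$ and of $\gamma_2$ stay within $L^{2/3}$ of their means with probability tending to 1, by Kolmogorov's inequality applied to the odd and even terms. These facts imply (R1).

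Violations of (R5) have measure $O(Le^{dR-d\sqrt L})$, by Lemma 2.3(2).

Now fix lattice moves and link lengths satisfying (R1), so that $m=O(L)$. Their total weight in (2.3) is $O(N)$. It is thus enough to show that the jumps have the required sum, and violate one of (R2)–(R4), with probability $o(1/N)$. We use the following consequence of Lemma 2.1(2). Suppose that an event depends only on the jumps in a block $I$, and forces the remaining jumps to have a sum of norm at least $\varepsilon\ell$. Then the probability that it occurs together with the required sum is at most $C/N$ times its unconstrained probability.

This applies to (R2), with $I=\{i,\ldots,j\}$. By Lemma 2.1(3), the unconstrained probability that $|u_j-v_i|\le5R$ is at most $CR^dL^{-2}$ if $j=i+1$, and at most $CR^dL^{-3}$ if $j>i+1$. These bounds sum to $o(1)$. The probability that $|u_j-v_i|\le2L$ is always at most $CL^{-1}\log L$, by (2.1), and is at most $CL^{-3}$ if $j-i\ge d+2$. These bounds sum to $O(\log L)$, and Markov's inequality gives the second part of (R2).

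For a pair in (R3), write $P'-P=z+\sum_{i\in I}\zeta_i$, as follows.

* For an inner pair, $I$ indexes the links between $P$ and $P'$, and $|z|\le t$.
* If $P$ is another source, $I$ indexes the links before $P'$, and $z$ is within $t$ of $x-P$.
* If $P'$ is another sink, $I$ indexes the links after $P$, and $z$ is within $t$ of $P'-x'$.

A violation implies that $|P'-P|=o(\ell)$. In each case, the remaining jumps must then sum to within $o(\ell)$ of the difference between a sink and a source. So we again need only the unconstrained probability of a violation.

Call a jump *large* if $|\zeta|^d>e^{\lambda(s+R/2)}$. Conditioning on the other jumps, the probability that a given $\zeta_i$, $i\in I$, is large and that there is a violation is at most $CL^{-1}e^{-\lambda R/4}$. It remains to consider violations with no large jump in $I$. If $s<R$, the pair is not inner, so that $|z|\ge e^{\sqrt L}-t$, and such a violation is impossible. If $s\ge R$, then $|I|\ge cs$ by (R1), and (2.1) bounds the probability of there being no large jump by
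$$\{(\lambda s+\lambda R/2+C)/L\}^{cs}.$$
The base is at most $2/3$ for $s\le t/2$, and at most $1-\lambda R/(3L)$ for $s\le t-R$. Hence this probability is at most $e^{-cR}$. Since there are $O(L^2)$ pairs, this deals with (R3).

For (R4), it is enough, by (R1), that none of the first or last $CR$ jumps has norm exceeding $\ell/L$. Apply Lemma 2.1(1) to the indicator of the contrary event. The terms in which $i$ is one of these indices contribute $O(R/(LN))$. By the Cauchy–Schwarz inequality and (2.1), the others contribute $O(N^{-1}(RL^{-1}\log L)^{1/2})$. ∎

**Lemma 3.2.** *If $X\ge1$, then $\min_jD(0,y_j)\le t$. Conversely,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P[\min_jD(0,y_j)\le t,\ X=0]=0.$$

*Proof.* The first statement is immediate. For the second, take a shortest route from $0$ to the set of targets, with as few links as possible, and suppose that its length is at most $t$. Apply (2.4) to routes and to their reversals. Except with probability $C(ke^{-ck})^{1/2}+o(1)$, our route has more than $2k$ links, and its first $k$ steps $|z_i|+w_i$ and last $k$ steps $w_i+|z_{i+1}|$ are each at most $k$. It then consists of a branch of the forward tree, a taut candidate $\pi$ from some $x$ to some $x'$, and a branch of a backward tree.

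We check that $\pi$ is fresh. By Lemma 2.3(1), with probability tending to 1, no fresh route of length at most $k^2$ joins points within distance $k$ of two different tree sites. The tail of any link of the forward tree can be reached from $0$ within time $k^2$. So, if $\pi$ used such a link, the part of $\pi$ before its first non-fresh link would have length at most $k^2$. This part leads from $x$ to within distance $k$ of another tree site, which has been excluded. The symmetric argument excludes links of the backward trees. Finally, Lemma 3.1 shows that, with probability tending to 1, all fresh candidates are regular. ∎

### 3.3. Calculations

In the next two lemmas, all probabilities are conditional on $\mathcal F$.

**Lemma 3.3.** *The mean of $X$ is*
$$\Lambda=c_*N^{-1}e^{\lambda t}\,W_k\sum_jf(\xi_j)W'_{k,j}+o(1).$$

*Proof.* Let $\pi$ be a regular candidate satisfying (T1). The sites $v_1,\ldots,v_{m+1}$ are distinct: consecutive ones by (T1), and the others by (R1) and (R2). Together with (R5), this shows that such routes have intensity $(1+o(1))M$.

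We next find the probability that $\pi$ satisfies (T2) in $\omega^\pi$. The links of the trees cannot shorten a move, by (R5). Nor can a link $e_h$ of $\pi$ shorten the move $z_i$: this is clear if $h\in\{i-1,i\}$, and follows from (R2) otherwise. By (R2), at most $2L^{1/3}$ moves are adjacent to a jump of norm at most $2L$. Each is shortened with probability at most $R^C/L$, so that these moves can be ignored.

For the other moves, the open balls of radius $|z_i|$ about $u_{i-1}$ are disjoint, and contain none of $v_1,\ldots,v_{m+1}$, by (R1) and (R2). A link shortening $z_i$ has its tail in the corresponding ball. These moves are therefore shortened independently, with probabilities $(1+o(1))\gamma_2(z_i)/H$. By (R1), condition (T2) holds with probability $e^{-\theta\bar\gamma_2}+o(1)$, uniformly in $\pi$.

Now fix $x$, fix $x'$ in the tree of $y_j$, and put $t':=t-a(x)-b(x')$. By Lemma 3.1, we can drop (R2)–(R5) when computing the measure of the regular candidates satisfying (T1). Given the $z_i$ and $w_i$, condition (T1) requires each $\zeta_i$ to avoid a set $F_i\subset\{|z|\le R\}$ with $p(F_i)=\gamma_1(z_i,w_i,z_{i+1})/H$. So (2.3) and Lemma 2.2 show that the measure is
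$$e^{-\theta\bar\gamma_1}f(\xi_j)N^{-1}\,S\sum_m\mathbb E\{e^{\lambda s_m};s_m\le t'\}+o(1).$$
By the key renewal theorem, the sum is $(\chi/\mu+o(1))e^{\lambda t'}$.

The renewal theorem remains valid when $\rho$ depends on $n$, because the increments converge in total variation and have uniformly exponential tails. Indeed, one can restart at the first renewal after $t'-C_0$, replace the subsequent increments by ones having the limiting law, and then let $C_0\to\infty$. Summing over $x$ and $x'$ proves the lemma. ∎

For a candidate $\pi$, let $\mathcal U_\pi$ be the set of sites within distance $R$ of $\{u_0,\ldots,u_m\}$. Whether a regular $\pi$ is counted in $X$ depends only on the links with tails in $\mathcal U_\pi$. Let $X_\pi$ be the number of counted routes $\pi'$ with $\mathcal U_{\pi'}\cap\mathcal U_\pi=\emptyset$, and let $E_\pi$ be the event that $\pi$ is taut in $\omega^\pi$. Then $X_\pi$ takes the same value in $\omega$ and in $\omega^\pi$, and is independent of $E_\pi$. Put
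$$J:=\sum_{i=1}^me^{-\lambda\{a(u_i)-a(x)\}},\qquad J':=\sum_{j=1}^me^{-\lambda\{b(v_j)-b(x')\}}.$$

**Lemma 3.4.** *Uniformly over regular candidates $\pi$ satisfying (T1),*
$$\mathbb P[X\ne X_\pi]+\mathbb P[E_\pi,\ X(\omega^\pi)\ne X_\pi+1]\le C\delta_k(1+W_k+W'_k)(1+J)(1+J')+o(1).$$

*Proof.* Each of the two events implies one of the following.

(a) $\omega$ contains a candidate $\pi'$ with $\mathcal U_{\pi'}\cap\mathcal U_\pi\ne\emptyset$.

(b) $E_\pi$ holds, and $\omega^\pi$ contains a taut candidate $\pi'\ne\pi$ that shares a link with $\pi$.

Consider (a). By (3.2), the candidates with the same source or the same sink as $\pi$ have measure at most $C\delta_k(W_k+W'_k)$. Any other $\pi'$ in (a) has a head in a set of $O(LR^d)$ sites, each of which is at least $e^R/2$ from its source and its sink, by (R5). By Lemma 2.3(2), such routes have measure $o(1)$.

In case (b), cut $\pi'$ at the links that it shares with $\pi$. Each resulting *piece* is a route in $\omega$ from a departure point $P$ to an arrival point $P'$, and none runs from a source to a sink. Call a piece *trivial* if it is one of the lattice moves of $\pi$. Since $\pi'\ne\pi$, some piece is not trivial. Define the *excess* of a piece to be
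$$a(P)+(\text{its length})+b(P')-T(\pi).$$
We have $a(u_i)+b(v_i)=T(\pi)+w_i$. So, in whatever order $\pi'$ uses the shared links, the excesses add up to $T(\pi')-T(\pi)\le t-T(\pi)$. Trivial pieces have excess zero, and $t-T(\pi)\ge0$. Hence some non-trivial piece has excess at most $t-T(\pi)$, which says that *its length is at most its budget $s$*. We bound the probability of there being such a piece, according to the type of the pair $(P,P')$.

For the pairs in (R3), Lemma 2.3(1) gives $M(s,P'-P)\le Ce^{-\lambda R/4}$. Their total contribution is $o(1)$.

For the pairs in (R4), it gives $M(s,P'-P)\le Ce^{-\lambda\{a(P)+b(P')\}}$. Since $P$ is a head or $P'$ is a tail, their total contribution is at most
$$C\big\{e^{-\lambda a(x)}J\,(W'_k+e^{-\lambda b(x')}J')+W_k\,e^{-\lambda b(x')}J'\big\}.$$

There remain the inner pairs $(u_i,v_j)$ with $s<R$. By (R1) there are $O(LR)$ of them, and $j\ne i$ because $\pi'$ does not repeat a link. By Lemma 2.3(3), pieces with two or more links contribute $O(R^C/L)$. Among the pairs with $j\ne i+1$, at most $2L^{1/3}$ have $|u_i-v_j|\le L$, by (R2). So pieces with one link and $j\ne i+1$ contribute $O(R^CL^{-2/3})$. Pieces with no link and $j\notin\{i+1,i+2\}$ are excluded by (R2).

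Two kinds of non-trivial piece are left, and tautness excludes both. Suppose that a piece runs from $u_i$ to $v_{i+1}$ through one link. Then (T1) for $\pi'$ shows that this link shortens a move of $\pi$, contradicting (T2) for $\pi$. Suppose that a piece is the lattice move from $u_i$ to $v_{i+2}$. Then (T1) for $\pi$ shows that $e_{i+1}$ shortens it, contradicting (T2) for $\pi'$. ∎

**Theorem 3.5.** *For one or two targets as in Section 3.1, and $\lambda t-L$ bounded,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb E\Big|\,\mathbb P[\min_jD(0,y_j)>t\mid\mathcal F_0]-\prod_j\phi\big(c_*f(\xi_j)N^{-1}e^{\lambda t}W_k\big)\Big|=0.$$

*Proof.* Condition first on $\mathcal F$. The Stein equation
$$\Lambda\psi(i+1)-i\psi(i)=1[i=0]-e^{-\Lambda},\qquad i\ge0,$$
has a solution with $|\psi|\le1$ ([4], Lemma 1.1.1). Let $M'=(1+o(1))M$ be the intensity of the regular candidates satisfying (T1). Then
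$$\mathbb P[X=0]-e^{-\Lambda}=\int\Big(\mathbb P[E_\pi]\,\mathbb E\psi(X+1)-\mathbb E\{\psi(X(\omega^\pi));E_\pi\}\Big)M'(d\pi).$$
If both $X+1$ and $X(\omega^\pi)$ are replaced by $X_\pi+1$, the integrand vanishes, by independence. Its absolute value is therefore at most twice the bound in Lemma 3.4.

Under the tilted law, $J$ is at most $\sum_{i\ge1}\exp\{-\lambda\sum_{h\le i}(|z_h|+w_h)\}$, which has moments of all orders. By (2.4) and reversal, the integrals of $(1+J)^2$ and $(1+J')^2$ over the candidates from $x$ to $x'$ are at most $Ce^{-\lambda\{a(x)+b(x')\}}$. Hence
$$|\mathbb P[X=0\mid\mathcal F]-e^{-\Lambda}|\le C\delta_k(1+W_k+W'_k)^3+o(1).$$
The right hand side tends to zero in probability as $n\to\infty$ and then $k\to\infty$. Now apply Lemmas 3.2 and 3.3, and average over the backward trees. In the same iterated limit, and given $\mathcal F_0$, the $W'_{k,j}$ converge to independent copies of $W'$. ∎

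We can now state the limit law for distances.

**Theorem 3.6.** *In each of (K), (U) and (G), let $y/n\to\xi\ne0$ in $\mathbb R^d/\mathbb Z^d$. Then*
$$\sup_t\Big|\,\mathbb P[D(0,y)>t]-\mathbb E\exp\{-c_*f(\xi)N^{-1}e^{\lambda t}WW'\}\Big|\to0,$$
*where $\lambda$, $f$ and $c_*$ are given by (1.1), (2.2) and (3.1). In particular, $D(0,y)-\lambda^{-1}\log N$ is tight. The same holds under the extensions of Section 2, if $y/\ell\to\xi\ne0$.*

*Proof.* Both terms are monotone in $t$. Since $0<WW'<\infty$, the second tends to 1 as $\lambda t-L\to-\infty$, and to 0 as $\lambda t-L\to\infty$. It is thus enough to consider sequences with $\lambda t-L$ bounded. For these, take expectations in Theorem 3.5, with one target. ∎

The next result shows that the spread is deterministic, apart from a delay acquired at the start.

**Theorem 3.7.** *In each of (K), (U) and (G), there are random variables $\widehat W_n$, converging in distribution to $W$ and defined on a possibly enlarged probability space, such that, for every box $A\subset\mathbb R^d/\mathbb Z^d$,*
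$$\sup_t\Big|\,\frac{\#\{y\in nA:D(0,y)\le t\}}N-\int_A\big\{1-\phi\big(c_*f(\xi)N^{-1}e^{\lambda t}\widehat W_n\big)\big\}\,d\xi\,\Big|\to0$$
*in probability.*

*Proof.* Suppose first that $\lambda t-L$ is bounded, and put
$$F:=\int_A1[D(0,\lfloor n\xi\rfloor)>t]\,d\xi,\qquad F_k:=\int_A\phi\big(c_*f(\xi)N^{-1}e^{\lambda t}W_k\big)\,d\xi.$$
Integrate Theorem 3.5 over the positions of one target, and then of two. This shows that $\mathbb E\{F\mid\mathcal F_0\}-F_k$ and $\mathbb E\{F^2\mid\mathcal F_0\}-F_k^2$ tend to zero in mean, in the iterated limit. Hence so does $(F-F_k)^2$.

Take $\widehat W_n:=W_{k(n)}$, with $k(n)\to\infty$. For fixed $k$ and $k'$, the pair $(W_k,W_{k'})$ converges in distribution to its branching process counterpart. So, if $k(n)$ grows slowly enough, $\widehat W_n$ converges in distribution to $W$, and $\widehat W_n-W_k\to0$ in probability in the iterated limit. This proves the convergence for each such sequence of times.

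Both terms in the theorem are monotone in $t$. The second is a continuous function of $\lambda t-L+\log\widehat W_n$, rising from $0$ to $|A|$, and $\log\widehat W_n$ is tight. A finite set of times therefore controls the supremum to any given accuracy. ∎

**Remark.** The lattice edges can be removed from (G), giving the long range first passage percolation of [10, 12] at the exponent $\alpha=d$. The proofs then apply with all lattice moves equal to zero and with no tautness condition, since the last two kinds of piece in Lemma 3.4 cannot occur. For $\rho=1$, Theorems 3.6 and 3.7 hold with $\lambda=c_*=1$ and $\theta=1/V_d$, and $W$ and $W'$ are standard exponential.

### 3.4. Shorter separations

When $|y|=o(n)$, links much longer than $|y|$ turn out to be of no use, and this lowers the growth rate. Put $\kappa:=1/(\lambda\mu)=\theta V_d$. Differentiating (1.1) gives
$$\frac{d\log\lambda}{d\log\rho}=\kappa<1,\tag{3.3}$$
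where the inequality follows from the formulae for $\mu$, since $\lambda+\lambda/\sinh\lambda>1$.

Let $f_*$ be the function (2.2) in the truncated case. For $|\xi|=1$, scaling gives
$$g_j(\xi):=2^{jd(\kappa-1)}f_*(2^{-j}\xi)=\theta\,2^{jd\kappa}\,\mathbb E\left\{\frac{1[|\xi-Y^{[j]}|\le2^j]}{|\xi-Y^{[j]}|^d+Q^{[j]}}\right\}.$$
Here $Y^{[j]}$ and $Q^{[j]}$ are formed from the points of norm at most $2^j$ of a Poisson process on $\mathbb R^d$ with intensity $\theta|x|^{-d}$. The probability that no point has norm in $(2^j,2^{j+1}]$ is $2^{-d\kappa}$. Restricting the expectation for $g_{j+1}$ to this event, and to $|\xi-Y^{[j]}|\le2^j$, gives exactly $g_j$. Elsewhere, the denominator exceeds $2^{jd}$. Hence
$$0\le g_{j+1}-g_j\le\theta\,2^{(j+1)d\kappa-jd},$$
and $g_j$ converges uniformly to a positive continuous function $g$.

**Theorem 3.8.** *In each of (K), (U) and (G), suppose that $|y|=o(n)$ and $\liminf\log|y|/\log n>0$. Let $\lambda_y$, $c_*$, $g$, $W$ and $W'$ be computed with $\rho$ replaced by $\rho_y:=\rho\sum_{0<|z|\le|y|}p(z)$. Then*
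$$\sup_t\Big|\,\mathbb P[D(0,y)>t]-\mathbb E\exp\{-c_*\,g(y/|y|)\,|y|^{-d}e^{\lambda_yt}\,WW'\}\Big|\to0.$$
*In particular, $D(0,y)-d\log|y|/\lambda_y$ is tight, and remains so if $\rho_y$ is replaced by $\rho\log|y|/\log n$.*

*Proof.* We may assume that $\rho_y$ and $y/|y|$ converge, and that $\lambda_yt-d\log|y|$ is bounded. Delete all links with jumps of norm exceeding $2^j|y|$. This gives a truncated model, with intensity $\rho_j$, growth rate $\lambda_j$ and distance $D_j$, where $\rho_0=\rho_y$.

For fixed $j$, we have $\rho_j/\rho_0=1+(j\log2+o(1))/\log|y|$. So (3.3) gives $e^{\lambda_jt}=(1+o(1))2^{jd\kappa}e^{\lambda_0t}$. Theorem 3.6, with $\ell=2^j|y|$, now gives the stated formula for $D_j$, with $g_j$ in place of $g$.

It remains to bound the effect of longer links. Consider the routes from $0$ to $y$ of length at most $t$ whose longest jump has norm in $(2^{i-1}|y|,2^i|y|]$. Apply (2.3) to the model truncated at $2^i|y|$; this formula is valid for any jump distribution. Conditioning on all jumps but the longest, the probability of obtaining the required sum is at most $C(m/\log n)(2^i|y|)^{-d}$. These routes thus have measure at most $Ce^{\lambda_it}(2^i|y|)^{-d}$.

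All the $\rho_i$ lie in a compact subset of $(0,\infty)$, on which $\kappa\le\bar\kappa<1$. By (3.3), uniformly in $i$,
$$\frac{\lambda_i}{\lambda_0}\le\Big(\frac{\rho_i}{\rho_0}\Big)^{\bar\kappa}\le1+\bar\kappa\,\frac{i\log2+C}{\log|y|-C}.$$
The measure is therefore at most $C2^{-id(1-\bar\kappa)/2}$ for large $n$. Summing over $i>j$ gives $\mathbb P[D(0,y)\le t<D_j(0,y)]\le C2^{-cj}$, and we let $j\to\infty$. The last statement follows from $\rho_y=\rho\log|y|/\log n+O(1/\log n)$. ∎

### 3.5. Complete coverage and the diameter

We return to the models of the introduction, with (U) undirected. As in Janson [13], the last sites to be reached are those that are unusually hard to enter. Call a link $(v,u,w)$ *$r$-close* to $y$ if $w+|y-u|\le r$, allowing either orientation in (U). The mean number of such oriented links is $\Gamma(r):=\sum_z\nu(0,r-|z|]$. Define
$$r_n:=\Big(\frac L{\rho V_d}\Big)^{1/d}\ \text{ in (K) and (U)},\qquad r_n:=\Big(\frac{(d+1)L}{\rho V_d}\Big)^{1/(d+1)}\ \text{ in (G)}.$$
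A lattice ball of radius $r$ has $V_dr^d+O(r^{d-1})$ sites. So, for any fixed $C_0>0$ and large $n$,
$$\Gamma(r_n\pm C_0\log L)\sim L,\qquad\pm\{\Gamma(r_n\pm C_0\log L)-L\}\ge cC_0\log L.\tag{3.4}$$

For the upper bounds, we hold a sparse set of links in reserve, a device also used in [3]. Delete each link independently with probability $1/L$, and write $D'$ for distance in the *thinned* model. In (K), the deletions leave empty slots.

**Lemma 3.9.** *With probability tending to 1, for every $y$ there are at least $L^4$ sites $x$ with $D'(x,y)\le r_n+C\log L$. In (K), moreover, for every $x$, the sites $y$ with $D'(x,y)\le Cr_n(\log L)^{-1/d}$ have at least $L^3/2$ empty slots.*

*Proof.* Partition $\mathbb T$ into boxes with sides between $L$ and $2L$, and fix $y$. We shall choose at most $L^6$ sites in all, and inspect only links into chosen sites. Call a box *remote* if it is at distance at least $L^{10}$ from all the sites chosen so far.

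Let $A$ be a set of at most $L^5$ chosen sites whose incoming links have not been inspected. Given the past, the remote boxes independently contain the tail of a link of length at most 1 into $A$. The mean number of such links from any one box is $O(L^{-4})$. By (2.1), the probabilities therefore sum to at least $\rho|A|(1-CL^{-1}\log L)$; in (K), earlier negative answers only increase them.

Scan the remote boxes until $\lceil\rho|A|/2\rceil$ successes are found. This fails with probability at most $e^{-c|A|}$. In each successful box, choose $\lceil4/\rho\rceil$ sites within bounded distance of the tail. The new set is at least twice as large as $A$, and each of its sites is within bounded $D'$-distance of $A$. An *attempt* consists of repeating this step, starting from $C\log L$ sites, until there are $L^4$ sites. It adds $O(\log L)$ to the distance, and fails with conditional probability at most $L^{-2}$, if $C$ is large.

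Now put $r:=r_n+C_0\log L$, and begin by choosing the lattice ball of radius $r$ about $y$. Let $Z$ be the number of remote boxes containing the tail of a link that is $r$-close to $y$. Then $Z$ is a sum of independent indicators, and, by (3.4),
$$\mathbb EZ\ge\Gamma(r)(1-CL^{-1}\log L)\ge L+\log L$$
if $C_0$ is large. Find $\min(Z,\lceil L\rceil)$ of these boxes. In each, choose $C\log L$ sites within distance $C\log L$ of the tail, and then run attempts from these sets in turn. The probability that there is no successful attempt is at most
$$\mathbb E\{L^{-2\min(Z,L)}\}\le L^{-2L}+\exp\{-(1-L^{-2})\mathbb EZ\}=o(1/N).$$
A union bound over $y$ proves the first statement.

For the second, start with the lattice ball of radius $C_0r_n(\log L)^{-1/d}$ about $x$. It has $j\ge C_0^dL/(2\log L)$ slots, which we inspect in turn. By (2.1), each holds a link into a box not previously met with conditional probability at least $1-CL^{-1}\log L$. Fewer than half do so with probability at most $2^j(CL^{-1}\log L)^{j/2}$, which is at most $N^{-2}$ for large $C_0$.

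Choose four sites close to each new head, in the same box, and repeat. After $O(\log L)$ such doublings, we have $L^4$ sites with uninspected slots. Fewer than $L^3/2$ of these slots are empty with probability at most $e^{-cL^3}$. A union bound over $x$ completes the proof. ∎

**Theorem 3.10.** *There is a constant $C$ such that the following hold with probability tending to 1. In each of (K), (U) and (G),*
$$\Big|\max_yD(0,y)-\lambda^{-1}L-r_n\Big|\le C\log L.$$
*The diameter satisfies*
$$\begin{aligned}\Big|\max_{x,y}D(x,y)-\lambda^{-1}L-2r_n\Big|&\le C\log L&&\text{in (U)};\\ \Big|\max_{x,y}D(x,y)-\lambda^{-1}L-r_n\Big|&\le Cr_n(\log L)^{-1/d}&&\text{in (K)}.\end{aligned}$$

*Proof.* We begin with the upper bounds, and put $t:=\lceil\lambda^{-1}L+\log L\rceil$. Thinning changes $\lambda^{-1}L$ by $O(1)$. So, by Theorem 3.6, the expected number of sites $v$ with $D'(u,v)>t$ is $o(N)$, for each $u$.

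In (U) and (G), call $u$ *good* if at least $N/2$ sites $v$ have $D'(u,v)\le t$. In (K), call $u$ good if these sites have at least $N/(4L)$ empty slots. Since $D'(u,v)$ does not depend on the slots at $v$, the expected number of empty slots at the other sites is $o(N/L)$. Hence, in each model, with probability tending to 1, the origin is good and so are at least half of all sites.

Condition on a thinned model having these properties and those of Lemma 3.9, and restore the deleted links. In (U) and (G), each pair of sites not already joined by a link of length at most 1 independently receives one with probability at least $c/(NL^2)$. In (K), the empty slots are filled independently, and each points to any given other site with probability at least $c/(NL)$.

Let $u$ be good, and let $y$ be arbitrary. Except with probability $e^{-cL^2}$, the set $\{v:D'(u,v)\le t\}$ either meets the $L^4$ sites given for $y$ in Lemma 3.9, or sends a link of length at most 1 to them. By a union bound, with probability tending to 1,
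$$D(u,y)\le\lambda^{-1}L+r_n+C\log L\quad\text{for all good }u\text{ and all }y.$$
In the same way, every $x$ reaches a good site within distance $r_n+C\log L$ in (U), and within distance $Cr_n(\log L)^{-1/d}$ in (K). This proves the upper bounds.

For the lower bounds, put $r:=r_n-C_0\log L$, and call $y$ a *hole* if no link is $r$-close to it. By (2.1) and (3.4), this has probability at least
$$\exp\{-\Gamma(r)(1+CL^{-1}\log L)\}\ge L^{5d}/N,$$
if $C_0$ is large. Take two regions at distance of order $n$ from each other and from $0$. In each, take $cNL^{-4d}$ sites at least $L^4$ apart. The events that two of these sites are holes are negatively correlated in (K), and independent in (G). In (U), their joint probability is $1+o(1)$ times the product. By Chebyshev's inequality, the number of holes among the sites of each region, divided by its mean, tends to 1 in probability.

Condition on $y$ being a hole. In (U) and (G), this does not increase the intensity of any route. In (K), it multiplies the intensity of a route of length $O(L)$ by at most $(1+CL^{-1}\log L)^{O(L)}\le L^C$. The last step $w_m+|z_{m+1}|$ of any such route from $0$ to $y$ must now exceed $r$, an event of tilted probability at most $Cr^de^{-\lambda r}$. Reverse the route, and condition on this step in the first inequality of (2.4). For $s=O(L)$, this gives
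$$\mathbb P[D(0,y)\le s\mid y\text{ is a hole}]\le L^CN^{-1}e^{\lambda(s-r)}.$$
In (U), if $x$ and $y$ are holes in different regions, then both $|z_1|$ and $|z_{m+1}|$ exceed $r-1$. Exchanging $z_{m+1}$ with $z_2$, the same argument gives
$$\mathbb P[D(x,y)\le s\mid x\text{ and }y\text{ are holes}]\le L^CN^{-1}e^{\lambda(s-2r)}.$$
Take $s=\lambda^{-1}L+r-C_1\log L$ in the first bound and $s=\lambda^{-1}L+2r-C_1\log L$ in the second, with $C_1$ large. By Markov's inequality, only a vanishing proportion of the holes, or of the pairs of holes, are within distance $s$. This proves the lower bounds, that for the diameter in (K) following from the one for $\max_yD(0,y)$. ∎
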